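\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\cK{\mathcal{K}}
\newcommand\cD{\mathcal{D}}
\newcommand\dom{\operatorname{dom}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[Riesz transform on cones with arbitrary cross section]{The Riesz transform for homogeneous Schr\"odinger operators on cones with arbitrary cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=\Delta+V_0/r^2$ be a nonnegative Schr\"odinger operator on the metric cone of dimension $d\geq2$ over a connected Riemannian manifold $Y$, which need not be compact or complete. We give a necessary and sufficient condition on $(Y,V_0)$ for $T=\nabla H^{-1/2}$ to be bounded on $L^p$, for every $1<p<\infty$. If $V_0$ is bounded below then, apart from one borderline case at $p=d$ which is also settled, the condition is that the local Riesz transform of the cross section be bounded on $L^p(Y)$ and that
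$$
\frac d2-\mu(p)<\frac dp<\frac d2+1+\mu(p),
$$
where $\mu(p)$ is the decay rate on $L^p(Y)$ of the Poisson semigroup of $\Delta_Y+V_0+(d-2)^2/4$. For closed $Y$ and smooth $V_0$ this reduces to the theorems of H.-Q. Li and of Hassell and Lin. We also determine the $L^p$ norm of $\nabla(\Delta+c/r^2)^{-1/2}$ on $\RR^d$, and on a class of cones of nonnegative Ricci curvature, up to an additive error depending only on $p$.
\end{abstract}

\maketitle

\section{Introduction}

On Euclidean space the Riesz transform $\nabla\Delta^{-1/2}$ is bounded on $L^p$ for all $1<p<\infty$. A conical singularity or an inverse square potential can shorten this range. Let $(Y,h)$ be a connected Riemannian manifold of dimension $d-1\geq1$, and let $M=(0,\infty)\times Y$ be the cone with metric $dr^2+r^2h$. Laplacians are taken to be nonnegative. For a real function $V_0$ on $Y$, put
\[
H=\Delta+\frac{V_0(y)}{r^2},\qquad T=\nabla H^{-1/2},\qquad A=\Delta_Y+V_0+\alpha^2,\qquad \alpha=\frac{d-2}2 .
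\]
For a closed cross section the range of boundedness of $T$ was found by H.-Q. Li when $V_0\equiv0$, and by A. Hassell and P. Lin in general.

\begin{theorem}[\cite{Li,HL}]\label{known}
Let $d\geq3$, let $Y$ be closed and $V_0$ smooth, and suppose that $A>0$. Let $\mu_0<\mu_1$ be the two lowest eigenvalues of $\sqrt A$. Put $\mu=\mu_0$ if $V_0\not\equiv0$ and $\mu=\mu_1$ if $V_0\equiv0$. For $1<p<\infty$, the operator $T$ is bounded on $L^p(M)$ if and only if $\frac d2-\mu<\frac dp<\frac d2+1+\mu$.
\end{theorem}

The purpose of this paper is to remove the hypotheses of this theorem while keeping a necessary and sufficient condition. From now on $Y$ is any connected Riemannian manifold without boundary. We assume only that $V_0\in L^1_{\rm loc}(Y)$ and that the quadratic form of $A$ on $C_c^\infty(Y)$ is nonnegative and closable. Closability is automatic if $V_0$ is bounded below or locally square integrable. The operators $A$ and $H$ are obtained by closing their forms on $C_c^\infty$, so that on an incomplete manifold they carry Dirichlet conditions. We show in Section~\ref{sec:cyl} that $H^{-1/2}f\in L^2_{\rm loc}(M)$ for $f\in C_c^\infty(M)$. Boundedness of $T$ means that $\|\nabla H^{-1/2}f\|_p\leq C\|f\|_p$ for such $f$, the gradient being distributional.

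The eigenvalues in Theorem~\ref{known} have to be replaced by a number depending on $p$. Call $(Y,V_0)$ \emph{exceptional} if $Y$ has finite volume, $1\in\dom A$ and $A1=\alpha^21$. For complete $Y$ and $V_0$ bounded below, this says that $Y$ has finite volume and $V_0\equiv0$. Let $\Pi$ be the projection onto functions of mean zero in the exceptional case, and the identity otherwise. Define
\begin{equation}\label{mudef}
\mu(p)=\sup\big\{b\in\RR:\ \|e^{-t\sqrt A}\,\Pi\|_{p\to p}=O(e^{-bt})\text{ as }t\to\infty\big\},
\end{equation}
with $\sup\emptyset=-\infty$. Our main result is the following.

\begin{theorem}\label{main}
Let $d\geq2$ and $1<p<\infty$, and suppose that $V_0$ is bounded below.
\begin{enumerate}
\item[\rm(i)] Suppose that $p\neq d$ or $\mu(d)\neq\alpha$. Then $T$ is bounded on $L^p(M)$ if and only if
\begin{equation}\tag{S}\label{S}
\frac d2-\mu(p)<\frac dp<\frac d2+1+\mu(p)
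\end{equation}
and
\begin{equation}\tag{R}\label{R}
\nabla_Y(1+\sqrt A)^{-1}\text{ is bounded on }L^p(Y).
\end{equation}
\item[\rm(ii)] Suppose that $\mu(d)=\alpha$. Then $T$ is bounded on $L^d(M)$ if and only if
\begin{equation}\tag{R$'$}\label{Rb}
\|\nabla_Yv\|_d\leq C\|(\sqrt A-\alpha)v\|_d\quad\text{for all }v\in\dom\sqrt A\text{ with }v,\sqrt Av\in L^d(Y).
\end{equation}
If moreover $V_0\equiv0$ and $d\geq3$, then $T$ is unbounded on $L^d(M)$.
\end{enumerate}
\end{theorem}

Given \eqref{S}, condition \eqref{R} is equivalent to the boundedness of the local Riesz transform $\nabla_Y(A+\omega^2)^{-1/2}$ for large $\omega$; see Lemma~\ref{below}. It often holds automatically, and the criterion is then purely spectral.

\begin{corollary}\label{cor}
In Theorem~\ref{main}(i), condition \eqref{R} can be omitted if $p\leq2$. It can be omitted for all $p$ if $V_0$ is bounded and $Y$ is complete with Ricci curvature bounded below. In particular:
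\begin{enumerate}
\item[\rm(a)] Theorem~\ref{known} holds for all $d\geq2$ and all bounded $V_0$ with $A\geq0$.
\item[\rm(b)] Let $d\geq3$ and $V_0\equiv0$, and let $Y$ be complete with Ricci curvature bounded below. If $0$ lies in the spectrum of $\Delta_Y$ on $\Pi L^2(Y)$, then $T$ is bounded exactly for $1<p<d$. Otherwise it is bounded for $1<p<d+\varepsilon$, for some $\varepsilon>0$.
\item[\rm(c)] Let $Y$ be the hyperbolic space $\mathbb H^{d-1}$, $d\geq3$. If $V_0\equiv0$, then $T$ is bounded if and only if $p\leq2$ or $pp'<2(d-1)+2/(d-1)$. If $V_0\equiv(d-2)^2(\varepsilon^2-\frac12)$ with $0<\varepsilon<1/d$, then $T$ is bounded if and only if
\[
-\varepsilon\leq\frac12-\frac1p<\frac{\varepsilon(d-2)}{\sqrt{d^2+(d-2)^2}} .
\]
\end{enumerate}
\end{corollary}

\begin{remark}
For the Laplacian on the cone over the hyperbolic plane the range is thus $1<p<(5+\sqrt5)/2$. The second example in (c) shows that the range of boundedness need not be open.
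\end{remark}

The lower bound on $V_0$ can be removed as well. One more condition on the cross section then appears, namely maximal regularity (Definition~\ref{def:mr}).

\begin{theorem}\label{general}
Let $d\geq2$ and $1<p<\infty$, with no lower bound assumed on $V_0$.
\begin{enumerate}
\item[\rm(i)] If $p\neq d$ or $\mu(d)\neq\alpha$, then $T$ is bounded on $L^p(M)$ if and only if \eqref{S} and \eqref{R} hold and $\sqrt A+1$ has maximal regularity on $L^p(Y)$.
\item[\rm(ii)] If $\mu(d)=\alpha$, then $T$ is bounded on $L^d(M)$ if and only if \eqref{Rb} holds and $\sqrt A-\alpha$ has maximal regularity on $L^d(Y)$.
\end{enumerate}
\end{theorem}

We have not decided whether maximal regularity follows from the other conditions when $V_0$ is unbounded below.

The method also sharpens Theorem~\ref{known} in its original setting. Put
\begin{equation}\label{gdef}
g(w)=\frac{\Gamma(w/2)}{\sqrt2\,\Gamma((w+1)/2)} .
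\end{equation}

\begin{theorem}\label{norm}
Let $d\geq2$, and let $Y$ be closed, with nonnegative Ricci curvature and with first nonzero eigenvalue at least $d-1$. Let $V_0\equiv c\geq-\alpha^2$ and $\mu=\sqrt{\alpha^2+c}$. Suppose that $1<p<\infty$ and that
\[
\delta_1=\mu-\frac d2+\frac dp>0,\qquad \delta_2=\mu+1+\frac d2-\frac dp>0 .
\]
Then, with a constant $C_p$ depending only on $p$,
\[
0\leq\big\|\nabla(\Delta+c/r^2)^{-1/2}\big\|_{p\to p}-\Big|1-\frac dp\Big|\,g(\delta_1)g(\delta_2)\leq C_p .
\]
\end{theorem}

\begin{remark}
This applies to $\RR^d$ and, by Lichnerowicz's eigenvalue bound, to every cone of dimension $d\geq3$ with closed cross section and nonnegative Ricci curvature. For $c\neq0$ it covers the whole range of boundedness. The error is uniform in $d$, $Y$ and $c$, although the main term is unbounded.
\end{remark}

\subsection{Strategy of the proof}
A general cone is not doubling and offers no parametrix, so we use no pointwise kernel estimates. Set $s=\log r$, $D=\partial_s$ and $B=\sqrt A+\frac12$. Up to powers of $r$, the operator $H^{-1/2}$ equals $g(B-D)g(B+D)$. Since $g(w)\sim w^{-1/2}$, it differs from the inverse square root of a Schr\"odinger operator on the cylinder $\RR\times Y$ by two factors, each of which is the identity plus an integral of the Poisson semigroup. The pole of $g$ at $0$ determines when these factors are bounded, and produces \eqref{S}. The function $1/g$ is holomorphic in the larger half-plane $\Re w>-1$. This extra room lets us treat the exceptional case and the exponent $p=d$. The necessity of \eqref{S} comes from the positivity of the Poisson semigroup.

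Section~\ref{sec:review} collects tools from semigroup theory. In Section~\ref{sec:cyl} we pass to the cylinder, in Section~\ref{sec:fact} we carry out the factorization, and in Section~\ref{sec:bdd} we prove the theorems.

\subsection{Relation to previous work}
Hassell and Lin \cite{HL} proved Theorem~\ref{known} by constructing the resolvent on a blown-up space, following Guillarmou and Hassell \cite{GH}. The radial model was studied by Hassell and Sikora \cite{HS}. Killip, Miao, Visan, Zhang and Zheng \cite{KMVZZ} treated fractional powers of $\Delta+c/r^2$ on $\RR^d$, including the critical constant. He \cite{He} added Lorentz endpoint estimates and the reverse inequality to Theorem~\ref{known}. The cross section is compact in all these papers. Li and Lohou\'e \cite{LL} considered the Laplacian on cones over certain noncompact manifolds, and the examples without potential in Corollary~\ref{cor} may overlap with their results.

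For $p\leq2$, the obstacle decomposition of Ouyang, Spector and Stockdale \cite{OSS} has recently given bounds that need no geometric assumption; see Chen, Jiang, Li and Li \cite{CJLL} and Ouhabaz \cite{Ou}. We borrow their argument in Lemma~\ref{auto}, which is used only for Corollary~\ref{cor}. Dimension-free bounds are due to Bakry \cite{Ba} for the Laplacian under nonnegative Ricci curvature, and to Dziuba\'nski \cite{Dz} for nonnegative potentials on $\RR^d$ and $p\leq2$.

The separation of variables in Section~\ref{sec:cyl} is that of Cheeger and Taylor \cite{CT}. Mellin multipliers made of Gamma functions are a familiar tool for inverse square potentials; see \cite{PST}. For $c=0$ the number $g(\delta_1)g(\delta_2)$ is Herbst's constant \cite{Hb}. The results on semigroups that we use are mainly due to Lamberton \cite{La} and Weis \cite{W1,W2,W3}.

\section{Review of positive semigroups and maximal regularity}\label{sec:review}

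Fix $1<p<\infty$, and write $\nu=\sqrt A$. On $\RR\times Y$ let $D=\partial_s$. Functions of the commuting operators $\nu$ and $D$ are defined on $L^2$ by the spectral theorem, with principal branches of powers. An operator defined on $L^2$ is called bounded on $L^p$ if it satisfies an $L^p$ estimate on $L^2\cap L^p$. We write $K_1\preceq K_2$ if $K_1v\leq K_2v$ for all $v\geq0$.

\subsection{Positive semigroups}
The first lemma is essentially Weis's convolution estimate \cite{W1}.

\begin{lemma}\label{conv}
Let $K(s)\succeq0$ be a strongly measurable family of operators on $L^2(Y)$ with locally integrable norm. The norm of $F\mapsto K*F$ on $L^p(\RR\times Y)$ equals the norm, finite or not, of $\int_\RR K(s)\,ds$ on $L^p(Y)$. Here the integral is defined pointwise on nonnegative functions.
\end{lemma}

\begin{proof}
Let $F\geq0$ be bounded with compact support, and put $\Phi(y)=\|F(\cdot,y)\|_{L^p(\RR)}$. If $\eta\geq0$ has norm one in $L^{p'}(\RR)$, then
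\[
\int\eta(s)\,K*F(s)\,ds=\int K(t)\Big(\int\eta(s)F(s-t)\,ds\Big)dt\leq\int K(t)\Phi\,dt .
\]
Taking the supremum over a countable dense set of $\eta$, and then the $L^p(Y)$ norm, gives one inequality. For the other, let $F=1_{[-m-n,m+n]}(s)v(y)$ with $v\geq0$. Then $K*F(s)\geq\int_{-n}^nK(t)v\,dt$ for $|s|\leq m$. Let $m\to\infty$ and then $n\to\infty$.
\end{proof}

By the Beurling--Deny criterion, $e^{-tA}\succeq0$. The subordination formula
\begin{equation}\label{subord}
e^{-t\nu}=\frac t{2\sqrt\pi}\int_0^\infty\tau^{-3/2}e^{-t^2/4\tau}e^{-\tau A}\,d\tau
\end{equation}
then shows that
\begin{equation}\label{mono}
0\preceq t_2^{-1}e^{-t_2\nu}\preceq t_1^{-1}e^{-t_1\nu},\qquad 0<t_1\leq t_2 .
\end{equation}
Define $\mu_0(p)$ as in \eqref{mudef} but without $\Pi$. By duality and interpolation $\mu_0(p)\leq\mu_0(2)$, so $\nu\geq\mu_0(p)$ on $L^2$. Put $G_b=\int_0^\infty e^{bt}e^{-t\nu}\,dt$, and consider the condition
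\begin{equation}\tag{P}\label{P}
\int_0^1e^{-t\nu}\,dt\ \text{ is bounded on }L^p(Y).
\end{equation}

\begin{lemma}\label{poisson}
Condition \eqref{P} implies $\mu_0(p)\geq0$. The operator $G_b$ is bounded on $L^p(Y)$ if and only if \eqref{P} holds and $b<\mu_0(p)$.
\end{lemma}

\begin{proof}
By \eqref{mono}, $e^{-t\nu}\preceq2t\int_0^1e^{-\tau\nu}d\tau$ for $t\geq1$. This proves the first assertion and the ``if'' part of the second. Suppose $G_b$ is bounded. Then \eqref{P} holds, and $G_{b+\varepsilon}=\sum_{n\geq0}\varepsilon^nG_b^{n+1}$ is bounded for small $\varepsilon>0$. For $t\geq2$, \eqref{mono} gives
\[
e^{-t\nu}\preceq2\int_{t-1}^te^{-\tau\nu}\,d\tau\preceq Ce^{-(b+\varepsilon)t}G_{b+\varepsilon}.\qedhere
\]
\end{proof}

In particular, under \eqref{P} the operators $(\nu+c)^{-1}$ and $(\nu+c\pm D)^{-1}$ are bounded on $L^p$ for every $c>0$.

\subsection{Maximal regularity}

\begin{definition}\label{def:mr}
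A self-adjoint operator $N\geq0$ on $L^2(Y)$ has \emph{maximal regularity on $L^p(Y)$} if $D(N+D)^{-1}$ is bounded on $L^p(\RR\times Y)$. We denote the norm by $m(N)$.
\end{definition}

Thus the solution of $\partial_sU+NU=F$ obeys $\|\partial_sU\|_p\leq m(N)\|F\|_p$. Dilating and reflecting $s$ shows that $\tau D(N+\tau D)^{-1}$ has the same norm for every real $\tau\neq0$.

A family of operators on $L^p(Y)$ is \emph{$R$-bounded} if $\|(\sum|X_jv_j|^2)^{1/2}\|_p\leq C\|(\sum|v_j|^2)^{1/2}\|_p$ for all choices of $X_j$ in the family. Sums and products of such families are $R$-bounded. We use the following known facts; see also \cite{KW}.
\begin{enumerate}
\item[(F1)] If $e^{-tN}$ is a symmetric sub-Markovian semigroup, then $m(N)\leq C_p$ \cite{La}. The bound depends only on $p$, as one sees by applying the theorem to direct sums.
\item[(F2)] If $\{i\xi(i\xi+N)^{-1}:\xi\in\RR\setminus\{0\}\}$ is $R$-bounded, then $N$ has maximal regularity \cite{W2}.
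\item[(F3)] If $e^{-tN}$ is a bounded analytic semigroup on $L^p$ consisting, for $t>0$, of positive contractions, then $\{\lambda(\lambda+N)^{-1}:\Re\lambda\geq0,\ \lambda\neq0\}$ is $R$-bounded \cite{W3}.
\item[(F4)] An operator-valued $C^1$ function on an interval whose derivative has integrable norm has $R$-bounded range \cite{W2}.
\end{enumerate}
In the exceptional case $e^{-t(\nu-\alpha)}$ is Markovian. Hence \eqref{P} holds, $\mu(p)\geq\mu_0(p)=\alpha$, and $\nu+1$ has maximal regularity.

\begin{lemma}\label{shift}
Suppose that $\nu+c_0\geq0$ has maximal regularity for some real $c_0$. Then \eqref{P} holds, and $\nu+c$ has maximal regularity for all $c>0$.
\end{lemma}

\begin{proof}
For $F=1_{[0,1]}(s)v(y)$ and $0<s<1$ we have $D(\nu+c_0+D)^{-1}F=e^{-s(\nu+c_0)}v$. This gives \eqref{P}. The second assertion follows from
\[
D(\nu+c+D)^{-1}=D(\nu+c_0+D)^{-1}\big(1+(c_0-c)(\nu+c+D)^{-1}\big).\qedhere
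\]
\end{proof}

Square roots are handled with the elementary identity
\begin{equation}\label{root}
\Big(\frac a{a+b}\Big)^{1/2}=\frac1\pi\int_0^1\frac a{a+\tau b}\,\frac{d\tau}{\sqrt{\tau(1-\tau)}},\qquad \Re\frac ba\geq0 .
\end{equation}

\begin{lemma}\label{roots}
Let $N$, $N_1$, $N_2$ be functions of $\nu$ which are bounded below by a positive constant and have maximal regularity. Then $N^{1/2}(N\pm D)^{-1/2}$ has norm at most $m(N)+1$ on $L^p$, and $D(N_1-D)^{-1/2}(N_2+D)^{-1/2}$ has norm at most $C_p\,m(N_1)m(N_2)$.
\end{lemma}

\begin{proof}
The first assertion is \eqref{root} with $(a,b)=(N,\pm D)$. With $(a,b)=(\pm D,N)$ we find that $(\pm D)^{1/2}(N\pm D)^{-1/2}$ has norm at most $m(N)$. Finally, $D$ is, up to sign, the Hilbert transform in $s$ times $(-D)^{1/2}D^{1/2}$.
\end{proof}

\section{The cylinder over the cross section}\label{sec:cyl}

\subsection{A formula for $H^{-1/2}$}
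Put
\[
\rho=\frac{d-1}2=\alpha+\frac12,\qquad B=\nu+\frac12,\qquad k(t)=\sqrt{2/\pi}\,(1-e^{-2t})^{-1/2}.
\]
Euler's Beta integral gives $g(w)=\int_0^\infty e^{-tw}k(t)\,dt$ for $\Re w>0$. Since $B\geq\frac12$ and $e^{tD}F(s)=F(s+t)$, the operator
\[
\cK=g(B-D)\,g(B+D)
\]
is bounded on $L^2(\RR\times Y)$, and is convolution with
\begin{equation}\label{K}
K(s)=\int_0^\infty k(t)\,k(t+|s|)\,e^{-(2t+|s|)B}\,dt\succeq0 .
\end{equation}

\begin{proposition}\label{formula}
For $f\in C_c^\infty(M)$, the integral $H^{-1/2}f=\int_0^\infty e^{-t\sqrt H}f\,dt$ converges in $L^2_{\rm loc}(M)$. In the variable $s=\log r$ we have $r^\rho H^{-1/2}f=\cK(r^{\rho+1}f)$.
\end{proposition}

\begin{proof}
On writing $u=r^{-\alpha}w$, the form of $H$ becomes
\[
\int_0^\infty\big(\|\partial_rw\|_{L^2(Y)}^2+r^{-2}\|\nu w\|_{L^2(Y)}^2\big)\,r\,dr .
\]
It is closable, and $C_c^\infty(0,\infty)\otimes\dom\nu$ is a core for its closure. In a spectral representation of $\nu$, the operator $H$ is therefore a direct integral of Friedrichs extensions of Bessel operators. On the fibre where $\nu=\lambda$ it is diagonalized by the Hankel transform of order $\lambda$. The Lipschitz--Hankel formula \cite[\S13.22]{Wa} reads
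\[
\int_0^\infty e^{-ax}J_\lambda(rx)J_\lambda(r'x)\,dx=\frac1{\pi\sqrt{rr'}}\,Q_{\lambda-1/2}\Big(\frac{a^2+r^2+r'^2}{2rr'}\Big),\qquad a>0,
\]
where the Legendre function is given by
\[
Q_{\lambda-1/2}(\cosh s)=\int_{|s|}^\infty\frac{e^{-\lambda\tau}\,d\tau}{\sqrt{2\cosh\tau-2\cosh s}} .
\]
Substitute $\tau=2t+|s|$ and use $2\cosh\tau-2\cosh s=e^\tau(1-e^{s-\tau})(1-e^{-s-\tau})$. This shows that $\pi^{-1}Q_{\lambda-1/2}(\cosh s)$ is the value of $K(s)$ on the fibre, and that it decreases to $0$ as $|s|\to\infty$. Consequently the fibre kernel of $\int_a^be^{-t\sqrt H}dt$ with respect to $r'^{d-1}dr'$ is nonnegative, and increases to $(rr')^{-\rho}K(s-s')$ as $a\downarrow0$ and $b\uparrow\infty$. As $d-\rho=\rho+1$, the result follows by dominated convergence.
\end{proof}

\subsection{Weights on the cylinder}
Put
\[
\sigma=\frac{d+1}2-\frac dp,\qquad\kappa=\sigma-\rho=1-\frac dp,\qquad\beta=\mu_0(p)+\frac12,\qquad\cD=(D-\rho,\nabla_Y).
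\]
Note that $-\rho<\sigma<\rho+1$, and that \eqref{S} says $|\sigma|<\mu(p)+\frac12$. Let $E$ be the space with norm $\|F\|_E=\|e^{-\sigma s}F\|_{L^p(\RR\times Y)}$. Then $\|f\|_{L^p(M)}=\|r^{\rho+1}f\|_E$ and $r^{\rho+1}|\nabla u|=|\cD(r^\rho u)|$. Hence
\begin{equation}\label{transfer}
\|T\|_{p\to p}=\|\cD\cK\|_{E\to E}.
\end{equation}
Boundedness on $E$ refers to an estimate on $L^2\cap E$, and may be checked on a dense subspace. The \emph{conjugate} of an operator $X$ is $e^{-\sigma s}Xe^{\sigma s}$, acting on functions with bounded support in $s$. Its norm on $L^p$ is the norm of $X$ on $E$. Conjugation multiplies convolution kernels by $e^{-\sigma s}$ and replaces $D$ by $D+\sigma$. In particular the conjugate of $\cD$ is $(D+\kappa,\nabla_Y)$.

\subsection{The Riesz transform of the cylinder}

\begin{proposition}\label{cylinder}
Assume \eqref{P}. Let $N=\nu+c$ with $c>0$, and let $I_0=(N^2-D^2)^{-1/2}$. Then $I_0$ is bounded on $L^p(\RR\times Y)$. The operator $DI_0$ is bounded if and only if $N$ has maximal regularity. In that case $NI_0$ is bounded, and $\nabla_YI_0$ is bounded if and only if \eqref{R} holds.
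\end{proposition}

\begin{proof}
We have $I_0=(N-D)^{-1/2}(N+D)^{-1/2}$ and $(N\pm D)^{-1/2}=\int_0^\infty(\pi t)^{-1/2}e^{-tN}e^{\mp tD}dt$. So $I_0$ has a positive convolution kernel with integral $N^{-1}$, and is bounded by Lemma~\ref{conv}.

If $N$ has maximal regularity, then $DI_0$ and $NI_0$ are bounded by Lemma~\ref{roots}. Conversely, if $DI_0$ is bounded, then so is $N^2(N^2-D^2)^{-1}=1+(DI_0)^2$. Dilation in $s$ and \eqref{root} with $(a,b)=(N^2,-D^2)$ show that $NI_0$ is bounded. Hence $D(N+D)^{-1}=DI_0\,(N-D)I_0$ is bounded.

Since $(\nu+1)N^{-1}$ and its inverse are bounded, \eqref{R} is equivalent to the boundedness of $\nabla_YN^{-1}$. This implies the boundedness of $\nabla_YI_0=\nabla_YN^{-1}\,NI_0$. For the converse, fix a nonzero $\chi\in C_c^\infty(\RR)$. For $v\in L^2\cap L^p(Y)$ put $F=NI_0(\chi v)-I_0(\chi''N^{-1}v)$. Then $\|F\|_p\leq C\|v\|_p$ and $I_0F=\chi N^{-1}v$, so a bound for $\nabla_YI_0$ gives one for $\nabla_YN^{-1}$.
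\end{proof}

\section{Factorization of $H^{-1/2}$}\label{sec:fact}

\subsection{A functional calculus}

\begin{lemma}\label{calculus}
Assume \eqref{P}. Let $c\leq0$, and let $\phi$ be holomorphic in $\Re w>c$, with $\phi(w)=1+c_1w^{-1}+O(|w|^{-2})$ as $|w|\to\infty$ there. If $c\pm\sigma<\beta$, then $\phi(B\mp D)$ is bounded on $L^2$ and on $E$.
\end{lemma}

\begin{proof}
Choose $c'\in(c,\frac12)$ with $c'\pm\sigma<\beta$. On $\Re w\geq c'$ the function $\phi(w)-1-c_1(w-c)^{-1}$ is $O((1+|w|)^{-2})$. Laplace inversion along $\Re w=c'$ therefore gives
\[
\phi(w)=1+\int_0^\infty e^{-tw}\eta(t)\,dt\quad(\Re w>c'),\qquad|\eta(t)|\leq Ce^{c't}.
\]
Since $B\geq\frac12$, we may substitute $w=B\mp D$. The conjugate of the integral term has a kernel dominated by $Ce^{(c'\pm\sigma)t}e^{-tB}$, whose integral over $t>0$ is $CG_{c'\pm\sigma-1/2}$. Now apply Lemmas~\ref{conv} and~\ref{poisson}.
\end{proof}

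\subsection{Comparison with the cylinder}

\begin{proposition}\label{factor}
Assume \eqref{P} and $|\sigma|-1<\beta$.
\begin{enumerate}
\item[\rm(a)] If $T$ is bounded on $L^p(M)$, then \eqref{R} holds and $\nu+1$ has maximal regularity.
\item[\rm(b)] If $|\sigma|<\beta$, the converse of {\rm(a)} holds.
\item[\rm(c)] If $\sigma\geq0$ and $\nu+1$ has maximal regularity, then $\cK=(B-D)^{-1}Z$, where $Z$ and $Z^{-1}$ are functions of $\nu$ and $D$ which are bounded on $L^2$ and on $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $N=B+|\sigma|+1$ and $a_\pm=|\sigma|+1\pm\sigma\geq1$, and define
\[
I=(B+a_+-D)^{-1/2}(B+a_-+D)^{-1/2},\qquad\phi_\pm(w)=g(w)(w+a_\pm)^{1/2}.
\]
Then
\[
\cK=IW,\qquad W=\phi_+(B-D)\,\phi_-(B+D).
\]
The conjugate of $I$ is $I_0=(N^2-D^2)^{-1/2}$. By Proposition~\ref{cylinder} and Lemma~\ref{shift}, $\cD I$ is bounded on $E$ if and only if \eqref{R} holds and $\nu+1$ has maximal regularity.

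By \eqref{gdef}, $\phi_\pm$ is holomorphic in $\Re w>0$ and $1/\phi_\pm$ is holomorphic in $\Re w>-1$. Stirling's formula gives both the expansion required in Lemma~\ref{calculus}. Thus $W^{-1}$ is bounded on $E$, and so is $W$ if $|\sigma|<\beta$. In view of \eqref{transfer}, this proves (a) and (b).

For (c), write
\[
Z=(B-D)\cK=Z_0\,\psi(B-D)\,\phi_-(B+D),
\]
where $Z_0=(B+a_+-D)I$ and $\psi(w)=wg(w)(w+a_+)^{-1/2}$. The function $\psi$ is holomorphic without zeros in $\Re w>-1$, and has the required expansion. Since $\sigma-1<\beta$ and $-\sigma<\beta$, Lemma~\ref{calculus} applies to the last two factors and to their inverses. Finally, $Z_0^{-1}=(B+a_-+D)I$. The operators $Z_0^{\pm1}$ are bounded on $L^2$, and their conjugates $(N\mp D)I_0$ are bounded on $L^p$ by Proposition~\ref{cylinder}.
\end{proof}

\section{The boundedness of the Riesz transform}\label{sec:bdd}

\subsection{Behaviour at the tip and at infinity}
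We first extract spectral information from the boundedness of $T$. For $b\geq0$ there is $c_b>0$ such that
\begin{equation}\label{lower}
\int_0^\infty e^{bs}K(s)\,ds=\int_0^\infty\Big(\int_0^{\tau/2}k(t)k(\tau-t)e^{b(\tau-2t)}\,dt\Big)e^{-\tau B}\,d\tau\succeq c_b\,G_{b-1/2}.
\end{equation}
To see this, restrict the inner integral to $t\leq\min(1,\tau/2)$ and use $k(t)\geq c\max(1,t^{-1/2})$.

\begin{proposition}\label{apriori}
Suppose that $T$ is bounded on $L^p(M)$. Then \eqref{P} holds and $|\sigma|-1<\beta$. Moreover:
\begin{enumerate}
\item[\rm(a)] If $p\neq d$, then $\cK\Pi$ is bounded on $E$. If in addition $(Y,V_0)$ is not exceptional, then $|\sigma|<\beta$.
\item[\rm(b)] If $p=d$, then $\mu_0(d)\geq\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $F\in L^2\cap E$ put $U=\cK F$, $u=e^{-\rho s}U$ and $\Psi=(D-\rho)U=e^{\rho s}\partial_su$. By \eqref{transfer},
\begin{equation}\label{grad}
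\|e^{-\kappa s}\partial_su\|_p+\|e^{-\kappa s}\nabla_Yu\|_p\leq C\|F\|_E .
\end{equation}

\emph{The case $p<d$.} Here $\kappa<0$. Since $U\in L^2$, for almost every $y$ the function $u(s,y)$ tends to zero along some sequence $s\to+\infty$. Hence $U(s)=-\int_0^\infty e^{-\rho t}\Psi(s+t)\,dt$, and $\|U\|_E\leq|\kappa|^{-1}\|\Psi\|_E$. So $\cK$ is bounded on $E$.

\emph{The case $p>d$.} Here $\kappa>0$. Take $F=\chi(s)v(y)$ with $0\leq\chi\in C_c^\infty(\RR)$, $\chi\neq0$, and $v=\Pi v\in L^2\cap L^p$. Then $u$ is continuous with values in $L^2(Y)$. By \eqref{grad} and H\"older's inequality, $\int_{-\infty}^0\|\partial_su\|_{L^p(Y)}\,ds<\infty$. So there is $u_0\in L^2+L^p$ with $\|u(s)-u_0\|_p\to0$ as $s\to-\infty$. Also by \eqref{grad}, $\|\nabla_Yu(s_j)\|_p\to0$ along a sequence $s_j\to-\infty$. As $Y$ is connected, $u_0$ is a constant.

We claim that $u_0=0$. If not, $Y$ has finite volume, and since $p>2$ we have $u(s)\to u_0$ in $L^2(Y)$. Now $u(s)=\Phi_s(\nu)v$ for a scalar function $\Phi_s$, and \eqref{K} shows that for each $\lambda\geq0$
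\[
\Phi_s(\lambda)\sim c(\lambda)\,e^{(\lambda-\alpha)s}\quad\text{as }s\to-\infty,\qquad0<c(\lambda)<\infty .
\]
The limit is infinite for $\lambda<\alpha$ and zero for $\lambda>\alpha$. Passing to a subsequence converging almost everywhere in a spectral representation of $\nu$, we obtain $u_0\in\ker(\nu-\alpha)$. Thus $(Y,V_0)$ is exceptional. But then $v$, every $u(s)$, and $u_0$ have mean zero, a contradiction.

It follows that $U(s)=\int_0^\infty e^{\rho t}\Psi(s-t)\,dt$. This identity extends to linear combinations of such $F$, and gives $\|U\|_E\leq\kappa^{-1}\|\Psi\|_E$. By density $\cK\Pi$ is bounded on $E$.

In both cases, if $(Y,V_0)$ is not exceptional, Lemma~\ref{conv} shows that $\int e^{-\sigma s}K(s)\,ds$ is bounded on $L^p(Y)$. Since $K$ is even, \eqref{lower} and Lemma~\ref{poisson} give \eqref{P} and $|\sigma|<\beta$. In the exceptional case \eqref{P} always holds, and $\beta=\rho>|\sigma|-1$.

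\emph{The case $p=d$.} Here $\kappa=0$ and $\sigma=\rho$. Take $F=\chi(s)v(y)$, where $0\leq v\in L^2\cap L^d$, and $\chi\in C_c^\infty(-2,2)$ is fixed with $\chi\geq1_{[-1,1]}$. By \eqref{grad},
\[
\|u(s)-u(s')\|_d\leq C|s-s'|^{1-1/d}\|v\|_d .
\]
Since $k$ is decreasing, \eqref{K} and \eqref{mono} give $K(s+2)\preceq3e^{-1}K(s)$ for $s\geq1$. As $\rho\geq\frac12$, we get $0\leq u(5)\leq3e^{-2}u(3)\leq\frac12u(3)$. Therefore $0\leq u(3)\leq2(u(3)-u(5))$, and so $\|u(s)\|_d\leq C(1+|s|)\|v\|_d$ for all $s$. For $0\leq b<\rho$ we have
\[
\int_0^\infty e^{bt}K(t)v\,dt\leq\int_{-\infty}^0e^{-bs}U(s)\,ds=\int_{-\infty}^0e^{(\rho-b)s}u(s)\,ds,
\]
and the right side has $L^d$ norm at most $C_b\|v\|_d$. By \eqref{lower} and Lemma~\ref{poisson}, \eqref{P} holds and $\beta\geq\rho$.
\end{proof}

\subsection{Potentials bounded below}
In this subsection and the next, $V_0$ is bounded below. Fix $\omega\geq1$ with $V_0+\omega^2\geq1$, and put $\nu_\omega=(A+\omega^2)^{1/2}$. The semigroups of $A+\omega^2-1$ and of $\nu_\omega-1$ are sub-Markovian.

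\begin{lemma}\label{below}
Suppose that $\mu(p)>-\infty$. Then \eqref{P} holds, $\nu_\omega-\nu$ is bounded on $L^p(Y)$, and $\nu+1$ has maximal regularity. Condition \eqref{R} is equivalent to the boundedness of $\nabla_Y\nu_\omega^{-1}$ on $L^p(Y)$.
\end{lemma}

\begin{proof}
The operator $\int_0^\infty\min(\tau^{-1/2},\tau^{-3/2})e^{-\tau A}d\tau$ is bounded on $L^p$. Indeed, for $\tau\leq1$ we have $\|e^{-\tau A}\|_{p\to p}\leq e^{\omega^2}$. The integral over $\tau\geq1$ is dominated, by \eqref{subord}, by a multiple of $e^{-t\nu}$ for any fixed $t$, and $e^{-t\nu}$ is bounded for large $t$. This operator dominates constant multiples of both
\[
\int_0^1e^{-t\nu}dt=\int_0^\infty\frac{1-e^{-1/4\tau}}{\sqrt{\pi\tau}}\,e^{-\tau A}d\tau\quad\text{and}\quad\nu_\omega-\nu=\int_0^\infty\frac{1-e^{-\omega^2\tau}}{2\sqrt\pi\,\tau^{3/2}}\,e^{-\tau A}d\tau .
\]
This proves the first two assertions. Maximal regularity follows from (F1) for $\nu_\omega$ and
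\[
D(\nu+1+D)^{-1}=D(\nu_\omega+D)^{-1}\big(1+(\nu_\omega-\nu-1)(\nu+1+D)^{-1}\big).
\]
Finally, $\nu_\omega(\nu+1)^{-1}$ and $(\nu+1)\nu_\omega^{-1}$ are bounded on $L^p$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{auto}
The operator $\nabla_Y\nu_\omega^{-1}$ is bounded on $L^p(Y)$ for $1<p\leq2$. If $V_0$ is bounded and $Y$ is complete with Ricci curvature bounded below, it is bounded for $1<p<\infty$.
\end{lemma}

\begin{proof}
The first part is the obstacle argument of \cite{OSS,CJLL,Ou}, which we include because $Y$ may be incomplete. We have $\|v\|_2^2+\|\nabla_Yv\|_2^2\leq\|\nu_\omega v\|_2^2$. Let $f\in L^1\cap L^2$ be real, let $\lambda>0$, and put $\theta_\varepsilon(x)=\max(-1,\min(x/\varepsilon,1))$. By minimizing a coercive convex functional, solve
\[
\nu_\omega w_\varepsilon+f_\varepsilon=f,\qquad f_\varepsilon=\lambda\theta_\varepsilon(w_\varepsilon).
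\]
The sub-Markov property gives $\langle\nu_\omega w_\varepsilon,\theta_\eta(w_\varepsilon)\rangle\geq0$. Letting $\eta\to0$ yields $\|f_\varepsilon\|_1\leq\|f\|_1$. Hence $\|f_\varepsilon\|_2^2\leq\lambda\|f\|_1$, and $\{|w_\varepsilon|>\varepsilon\}$ has measure at most $\|f\|_1/\lambda$. Along a sequence $\varepsilon\to0$ we have $f_\varepsilon\to f_0$ weakly in $L^2$ and, by Rellich's theorem, $w_\varepsilon\to w=\nu_\omega^{-1}(f-f_0)$ almost everywhere. By Fatou's lemma $\{w\neq0\}$ has measure at most $\|f\|_1/\lambda$. Almost everywhere outside this set, $\nabla_Y\nu_\omega^{-1}f=\nabla_Y\nu_\omega^{-1}f_0$. Chebyshev's inequality now gives weak type $(1,1)$, and we interpolate.

For the second part, $\nabla_Y(\Delta_Y+\omega^2)^{-1/2}$ is bounded on $L^p$ by Bakry's theorem \cite{Ba}. Moreover
\[
\nu_\omega-(\Delta_Y+\omega^2)^{1/2}=\frac1{2\sqrt\pi}\int_0^\infty\tau^{-3/2}e^{-\omega^2\tau}(e^{-\tau\Delta_Y}-e^{-\tau A})\,d\tau
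\]
is bounded on $L^p$, since by Duhamel's formula the integrand has norm $O(\tau^{-1/2}e^{-\tau})$.
\end{proof}

\subsection{The borderline exponent}
When $\mu(d)=\alpha$, the operator $\nu-\alpha$ has no spectral gap on $L^d$, and its semigroup need not be contractive. We show that \eqref{Rb} nevertheless forces maximal regularity.

\begin{proposition}\label{border}
Suppose that $V_0$ is bounded below, $\mu(d)=\alpha$, and \eqref{Rb} holds. Then $\Lambda=\nu-\alpha$ has maximal regularity on $L^d(Y)$. If $d\geq3$, then $V_0\not\equiv0$.
\end{proposition}

\begin{proof}
We have $\mu_0(d)=\alpha$, so $\Lambda\geq0$ and $L=A-\alpha^2\geq0$ on $L^2$. For $d=2$ the assertion follows from the spectral theorem. Let $d\geq3$, so that $\alpha>0$.

By Lemmas~\ref{below} and~\ref{poisson}, $(A-b^2)^{-1}=G_bG_{-b}$ is bounded on $L^d$ for $0<b<\alpha$. By positivity of $e^{-tL}$, the resolvent $(\lambda+L)^{-1}$ is then locally uniformly bounded on $L^d$, and hence holomorphic, in $\Re\lambda>0$. Since $\Lambda=G_{-\alpha}L$, condition \eqref{Rb} gives
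\begin{equation}\label{gradL}
\|\nabla_Yv\|_d\leq C\|Lv\|_d\qquad(v\in\dom L,\quad v,Lv\in L^d).
\end{equation}

\emph{Step 1: a comparison operator.} Let $\tilde L=2d\,\Delta_Y+V_0$, which has the same form domain as $L$. Let $(2d)'\leq q\leq2$, so that $8d/(qq')\geq2$. Let $v\in\dom\tilde L$ be real, with $v,\tilde Lv\in L^q$. The functions
\[
v_\varepsilon=v\max(|v|,\varepsilon)^{q-2},\qquad w_\varepsilon=v\max(|v|,\varepsilon)^{q/2-1}
\]
lie in the form domain. They satisfy $vv_\varepsilon=w_\varepsilon^2$ and $\nabla_Yv\cdot\nabla_Yv_\varepsilon\geq\frac4{qq'}|\nabla_Yw_\varepsilon|^2$. Since $L\geq0$,
\[
\langle\tilde Lv,v_\varepsilon\rangle\geq\int\big(2|\nabla_Yw_\varepsilon|^2+V_0w_\varepsilon^2\big)\geq\int|\nabla_Yw_\varepsilon|^2 .
\]
Letting $\varepsilon\to0$ gives
\[
\frac{q^2}4\int_{v\neq0}|v|^{q-2}|\nabla_Yv|^2\leq\int(\tilde Lv)\,|v|^{q-2}v .
\]
Taking $v=(x+\tilde L)^{-1}f$ with $x$ large, we get $x\|v\|_q\leq\|f\|_q$. So the positive semigroup $e^{-t\tilde L}$ is contractive on $L^q$. By duality and Stein interpolation it is contractive and bounded analytic on $L^{d'}$ and on $L^d$. H\"older's inequality also gives $\|\nabla_Yv\|_q^2\leq C\|\tilde Lv\|_q\|v\|_q$. Applying this to real and imaginary parts, we obtain
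\begin{equation}\label{gradtilde}
\|\nabla_Y(\lambda+\tilde L)^{-1}\|_{d'\to d'}\leq C|\lambda|^{-1/2},\qquad\Re\lambda>0 .
\end{equation}

\emph{Step 2: comparison of resolvents.} Put $X(\lambda)=\lambda(\lambda+L)^{-1}$ and $\tilde X(\lambda)=\lambda(\lambda+\tilde L)^{-1}$. The resolvent identity for forms reads
\[
\langle(X-\tilde X)f_1,f_2\rangle=(2d-1)\lambda\,\big\langle\nabla_Y(\lambda+L)^{-1}f_1,\nabla_Y(\bar\lambda+\tilde L)^{-1}f_2\big\rangle .
\]
By \eqref{gradL} and \eqref{gradtilde}, $\|X-\tilde X\|\leq C|\lambda|^{1/2}\|1-X\|$ on $L^d$. As $\tilde X$ is uniformly bounded, it follows that $X=O(1)$ and $X-\tilde X=O(|\lambda|^{1/2})$ as $\lambda\to0$ in $\Re\lambda>0$. Since $\lambda X'=X-X^2$, and likewise for $\tilde X$, we also have $(X-\tilde X)'=O(|\lambda|^{-1/2})$. Put $\lambda(\xi)=\xi^2+2i\alpha\xi$. By (F3) for $\tilde X$ and (F4) for $X-\tilde X$, the family $\{X(\lambda(\xi)):0<|\xi|\leq\xi_1\}$ is $R$-bounded for every finite $\xi_1$.

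\emph{Step 3: maximal regularity.} From $(\Lambda+i\xi)(\nu+\alpha-i\xi)=L+\lambda(\xi)$ we get
\[
i\xi(i\xi+\Lambda)^{-1}=i\xi(\nu+\alpha-i\xi)^{-1}+\frac{2\alpha-2i\xi}{2\alpha-i\xi}\,X(\lambda(\xi)).
\]
The first term on the right is smooth in $\xi\in\RR$ as an operator on $L^d$. So the left side is $R$-bounded for $0<|\xi|\leq\xi_1$. For $|\xi|\geq\xi_1$ with $\xi_1$ large, it is $R$-bounded by (F3) for $\nu_\omega$ and a Neumann series, since $\Lambda-\nu_\omega$ is bounded. Now apply (F2).

\emph{Step 4: the zero potential.} Suppose that $V_0\equiv0$, so that $\tilde L=2dL$. For $x>0$ we have $\langle(x+L)^{-1}Lv,f_2\rangle=\langle\nabla_Yv,\nabla_Y(x+L)^{-1}f_2\rangle$. Hence \eqref{gradL} and \eqref{gradtilde} give
\[
\|x(x+L)^{-1}Lv\|_d\leq Cx^{1/2}\|Lv\|_d .
\]
Take $v=(\varepsilon+L)^{-1}f$. Then $\|Lv\|_d\leq2\|f\|_d$, and $Lv\to\Pi f$ in $L^2$ as $\varepsilon\to0$, because $\ker L$ consists of constants. Thus for small $x$ the operator $x(x+L)^{-1}\Pi$ has norm less than $1$ on $L^d$, and by duality and interpolation on $L^2$. This means that $\mu(2)>\alpha$. Interpolating with $\|e^{-t\nu}\Pi\|_{\infty\to\infty}\leq2e^{-\alpha t}$ gives $\mu(d)>\alpha$, a contradiction.
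\end{proof}

\subsection{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{general}]
\emph{Necessity in} (i). Let $T$ be bounded. Propositions~\ref{apriori} and~\ref{factor}(a) give \eqref{R} and maximal regularity. It remains to prove \eqref{S}. If $p=d$, then $\mu(d)\geq\mu_0(d)\geq\alpha$ and $\mu(d)\neq\alpha$, which is \eqref{S}. If $p\neq d$ and $(Y,V_0)$ is not exceptional, \eqref{S} is contained in Proposition~\ref{apriori}(a). In the exceptional case with $p<d$, it holds because $\mu(p)\geq\alpha$.

There remains the exceptional case with $p>d$. By Propositions~\ref{apriori}(a) and~\ref{factor}(c), the operator $(B-D)^{-1}\Pi=\cK\Pi Z^{-1}$ is bounded on $E$. For $v\in\Pi L^p$ and $F=1_{[-1,0]}(s)e^{sB}v$, we have $(B-D)^{-1}F=e^{sB}v$ on $s\leq-1$. Therefore
\[
\int_1^\infty\|e^{-t(B-\sigma)}v\|_p^p\,dt\leq C\|v\|_p^p .
\]
By the Datko--Pazy theorem \cite[Chapter 4, Theorem 4.1]{Pa}, a strongly continuous semigroup whose orbits are all $p$-integrable decays exponentially in norm. Hence $\sigma<\mu(p)+\frac12$, which is \eqref{S}.

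\emph{Sufficiency in} (i). Lemma~\ref{shift} gives \eqref{P}. If $(Y,V_0)$ is not exceptional, or if $p<d$, then $|\sigma|<\beta$ and Proposition~\ref{factor}(b) applies.

Consider the exceptional case with $p\geq d$. By Proposition~\ref{factor}(c) it suffices to bound $\cD(B-D)^{-1}$ on $E$. On functions independent of $y$ we have $B=\rho$, so $\cD(B-D)^{-1}F=(-F,0)$. On the complement, $(B-D)^{-1}\Pi$ is bounded on $E$, since $\int_0^\infty e^{\sigma t}\|e^{-tB}\Pi\|_{p\to p}\,dt<\infty$ by \eqref{S}. Moreover
\[
\cD(B-D)^{-1}\Pi=\cD(B+\sigma-D)^{-1}\big(\Pi+\sigma(B-D)^{-1}\Pi\big).
\]
The conjugate of $\cD(B+\sigma-D)^{-1}$ is $(D+\kappa,\nabla_Y)(B-D)^{-1}$. It is bounded by maximal regularity of $B$ and \eqref{R}, as $\nabla_Y(B-D)^{-1}=\nabla_YB^{-1}\,B(B-D)^{-1}$.

\emph{Proof of} (ii). Now $p=d$, $\sigma=\rho=\beta$ and $\Lambda=\nu-\alpha\geq0$. Either side of the asserted equivalence implies \eqref{P} and maximal regularity of $\nu+1$, by Propositions~\ref{apriori} and~\ref{factor}(a) or by Lemma~\ref{shift}. By Proposition~\ref{factor}(c) and conjugation, $T$ is then bounded if and only if
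\begin{equation}\label{firstorder}
\|DU\|_d+\|\nabla_YU\|_d\leq C\|F\|_d,\qquad U(s)=\int_0^\infty e^{-t\Lambda}F(s+t)\,dt .
\end{equation}
Here $F$ ranges over $C_c^\infty(\RR\times Y)$ or, equivalently, over the functions in $L^2\cap L^d$ with bounded support in $s$. Note that $(\Lambda-D)U=F$.

The bound on $DU$ is maximal regularity of $\Lambda$. Suppose that it holds together with \eqref{Rb}, and let $F\in C_c^\infty$. Then $U(s)\in\dom\nu$, and $U(s)\in L^d$ by \eqref{P}. Applying \eqref{Rb} for almost every $s$ gives $\|\nabla_YU\|_d\leq C\|F+DU\|_d\leq C\|F\|_d$. Conversely, assume \eqref{firstorder}, and let $v$ be as in \eqref{Rb}. Take $U=\chi(\varepsilon s)v(y)$ with a fixed nonzero $\chi\in C_c^\infty(\RR)$, and $F=(\Lambda-D)U$. We obtain $\|\nabla_Yv\|_d\leq C(\|\Lambda v\|_d+\varepsilon\|v\|_d)$, and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
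Condition \eqref{S} implies $\mu(p)>-\infty$. So (i) follows from Theorem~\ref{general}(i) and Lemma~\ref{below}. Part (ii) follows from Theorem~\ref{general}(ii) and Proposition~\ref{border}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The statements about \eqref{R} follow from Lemmas~\ref{below} and~\ref{auto}.

(a) On a closed manifold $\|e^{-tA}\|_{1\to\infty}\leq C(1+t^{-(d-1)/2})$, so $e^{-\nu}$ maps $L^1$ to $L^\infty$ by \eqref{subord}. Hence $\mu(p)=\mu(2)$, which is the number $\mu$ of Theorem~\ref{known}. The borderline case arises only if $V_0\not\equiv0$ and $\mu_0=\alpha$. The ground state of $A$ is then bounded and nonconstant, and it violates \eqref{Rb}.

(b) We have $\alpha\leq\mu(p)\leq\mu(2)$. If there is no gap, then $\mu(p)=\alpha$ for all $p$, and both parts of Theorem~\ref{main} together give the range $1<p<d$. If there is a gap, then $\mu(2)>\alpha$, and interpolation gives $\mu(p)\geq\alpha+\frac2p(\mu(2)-\alpha)$ for $p\geq2$. So \eqref{S} holds up to some exponent larger than $d$.

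(c) By Herz's formula \cite{Hz}, the $L^p$ norm of convolution with a nonnegative radial kernel on $\mathbb H^{d-1}$ is the integral of the kernel against the spherical function with eigenvalue $(d-2)^2/(pp')$. Let $V_0\equiv c$, and put
\[
\theta=\frac12-\frac1p,\qquad\lambda_p=c+\alpha^2+\frac{(d-2)^2}{pp'}=c+(d-2)^2\Big(\frac12-\theta^2\Big).
\]
By \eqref{subord}, $\mu(p)=\sqrt{\lambda_p}$ if $\lambda_p\geq0$, and $\mu(p)=-\infty$ otherwise. In the first example $\mu(d)>\alpha$ and in the second $\mu(d)<\alpha$. So $T$ is bounded exactly when $\lambda_p\geq0$ and $-1-\sqrt{\lambda_p}<d\theta<\sqrt{\lambda_p}$. Solving these inequalities gives the stated ranges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{norm}]
In this proof ``bounded'' means bounded on $L^p$ by a constant depending only on $p$. The operator $N=\nu-\mu$ generates a Markovian semigroup. Put $N_j=N+\delta_j$. The conjugate of $\cK$ is
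\[
\cK_0=g(w_1)g(w_2),\qquad w_1=N_1-D,\quad w_2=N_2+D .
\]
By Lemma~\ref{conv} and the Markov property, $\|\cK_0\|_{p\to p}=\|g(N_1)g(N_2)\|_{p\to p}=g(\delta_1)g(\delta_2)$. By \eqref{transfer}, the norm of $T$ is that of $(D+\kappa,\nabla_Y)\cK_0$. The lower bound follows from the inequality $\|(D+\kappa)U\|_p\geq|\kappa|\|U\|_p$ for $U\in L^p$.

For the upper bound we must show that $D\cK_0$ and $\nabla_Y\cK_0$ are bounded. Bakry's theorem for nonnegative Ricci curvature \cite{Ba} states that $\|\nabla_Yv\|_p\leq C_p\|\Delta_Y^{1/2}v\|_p$. So we may replace $\nabla_Y$ by $\Delta_Y^{1/2}=N^{1/2}(N+2\mu)^{1/2}$. Reflecting $s$ and relabelling if necessary, assume that $\delta_1\leq\delta_2$. Then $\delta_1=\mu+\frac12-|\sigma|$ and $\delta_2\geq\mu+\frac12$.

The function $k(t)-(\pi t)^{-1/2}$ tends to $0$ as $t\to0$ and has integrable derivative. If $\ell$ is the Laplace transform of that derivative, then $g(w)=w^{-1/2}+w^{-1}\ell(w)$. Since $\|e^{-tw_j}\|_{p\to p}\leq e^{-\delta_jt}$, the operators $\ell(w_1)$, $\ell(w_2)$ and $w_2^{-1/2}$ are bounded. It therefore suffices to bound
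\begin{equation}\label{four}
Dw_1^{-1/2}w_2^{-1/2},\qquad Dw_1^{-1},\qquad(N+2\mu)^{1/2}w_2^{-1/2},\qquad N^{1/2}w_1^{-1/2},\qquad N^{1/2}w_1^{-1}.
\end{equation}
The first two are bounded by (F1) and Lemma~\ref{roots}. We have $\|N_j^{-1}\|_{p\to p}\leq\delta_j^{-1}$ and $|2\mu-\delta_2|\leq\delta_2$. So the binomial series shows that
\[
(N+2\mu)^{1/2}N_2^{-1/2}=\big(1+(2\mu-\delta_2)N_2^{-1}\big)^{1/2},\qquad N^{1/2}N_1^{-1/2}=\big(1-\delta_1N_1^{-1}\big)^{1/2}
\]
have norm at most $2$. With Lemma~\ref{roots}, this bounds the third and fourth operators in \eqref{four}.

Let $\Pi_0$ be the projection onto functions of mean zero on $Y$. The last operator is
\[
N^{1/2}w_1^{-1}=(N^{1/2}N_1^{-1/2})\,(N_1w_1^{-1})\,(N_1^{-1/2}\Pi_0),
\]
and only the final factor remains to be bounded. If $\delta_1\geq1$, its norm is at most $2$. If $\delta_1<1$, then $\mu<|\sigma|+\frac12<\frac d2+1\leq d$. On $\Pi_0L^2$ we then have
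\[
N\geq\sqrt{\mu^2+d-1}-\mu\geq\frac{d-1}{2d+1}\geq\frac15 .
\]
Interpolation gives $\|e^{-tN}\Pi_0\|_{p\to p}\leq2\exp\big(-2t/(5\max(p,p'))\big)$. Hence $N_1^{-1/2}\Pi_0=\int_0^\infty(\pi t)^{-1/2}e^{-tN_1}\Pi_0\,dt$ is bounded.
\end{proof}

\end{document}
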